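\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\textbf{RAMIFICATION OF THE VOLUME FUNCTION AT INFINITY. A PROOF BY MOVING THE BOUNDARY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} A short proof is given of N.~M.~Artemov's theorem on the ramification of the volume function near an asymptotic hyperplane. The hyperplane at infinity is shifted until it touches the domain. As a function of the shift, the volume is a Cauchy integral, and the required branching is the jump of this integral across its contour. No description of the monodromy group of the boundary singularity is needed. In even-dimensional spaces, the stability assumption is shown to be superfluous unless the singularity on the boundary is Morse.

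\tableofcontents

\section{Introduction}

A hyperplane cuts off a certain volume from a domain in $\mathbb R^{N+1}$. The question whether this volume can depend algebraically on the hyperplane goes back to Newton. The main obstruction is the infinite ramification of its analytic continuation, see~\cite{APLT}, \cite{V15}, \cite{V18}. N.~M.~Artemov~\cite{Art} studied this ramification near hyperplanes that are tangent to the boundary of the domain at infinity. There it is governed by the boundary singularities of V.~I.~Arnold~\cite{Arn78}.

Near the point of tangency, choose affine coordinates $c$, $t$, $y=(y_1,\dots,y_{N-1})$ in the projective space so that the hyperplane at infinity is $t=0$ and the boundary of the domain is a graph $c=f(t,y)$. The Euclidean volume form is then proportional to $t^{-N-2}dc\wedge dt\wedge dy$. Put $S=\{t=0\}\subset\mathbb C^N$. We assume that $f$ is an {\em isolated real boundary singularity}. This means that $f$ is holomorphic, real on $\mathbb R^N$, and vanishes at $0$; that $f|_S$ has an isolated critical point at $0$; and that $f$ has no critical points near $0$ except possibly $0$ itself.

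Let $D\subset\mathbb C^N$ be a small closed ball around $0$. Let $g$ be any sufficiently small real perturbation of $f$, linear or not, whose zero set is smooth and transversal to $S$. For $\xi=(\xi_0,\xi_1,\xi')$ in a small ball $B\subset\mathbb C^{N+1}$, set
$$
g_\xi=g-\xi_0-\xi_1t-\xi'\cdot y,\qquad F_\xi=\{g_\xi=0\}\cap D .
$$
The {\em discriminant} $\Sigma\subset B$ consists of those $\xi$ for which $F_\xi$ is singular or is not transversal to $S$.

Let $U$ be a connected component of $\mathbb R^N\cap D\setminus F_0$ whose closure does not meet $S$. For small real $\xi$ it deforms into a component $U_\xi$. Up to sign, the volume lying over $U_\xi$ between the graph of $g$ and the hyperplane $c=\xi_0+\xi_1t+\xi'\cdot y$ equals
\begin{equation}\label{vol}
V(\xi)=-\int_{U_\xi}g_\xi\,\frac{dt\wedge dy}{t^{N+2}} .
\end{equation}
The {\em volume function} $V$ is {\em finitely ramified} in $B$ if its continuation along the loops in $B\setminus\Sigma$ produces finitely many germs, and {\em infinitely ramified} otherwise. We write $F$ for the fiber $F_\xi$ over the base point, and $\Pi$ for the relative cycle $\partial U\cap F$.

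\begin{theorem*}(see Sec.~\ref{main})
a) Let $N$ be odd, and let $\det\Hess g$ not vanish identically on $S$; this holds, in particular, if $f$ is stable (see Sec.~\ref{stab}). Then $V$ is infinitely ramified in $B$.

b) Let $N$ be even.
\begin{enumerate}
\item[1)] If $\Pi\neq0\in H_{N-1}(F,\partial F)$, then $V$ is infinitely ramified in $B$.
\item[2)] If $\Pi=0\in H_{N-1}(F,\partial F)$ and the singularity $f|_S$ is simple, then $V$ is finitely ramified in $B$.
\item[3)] If the intersection form of $f|_S$ takes both positive and negative values, then $V$ is infinitely ramified in $B$ for every $\Pi$. This case does occur with $\Pi=0$.
\end{enumerate}
\end{theorem*}

This is the main theorem of~\cite{Art}, together with the accompanying criteria for quasilacunas (Sec.~6.3 there). In the notation of that paper, $t=x_1$, $F=A\cap X$, and $V$, $\Pi$ stand for any of the $V_i$, $\Pi_i$. The domain is truncated there by a ball in $\mathbb C^{N+1}$ instead of the cylinder over $D$. This changes $V$ by a single-valued function.

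The difficult part is a). Its proof in~\cite{Art}, which develops the treatment of simple singularities in~\cite{Art22}, constructs a distinguished basis of $H_{N-1}(F\setminus S)$ and derives Picard--Lefschetz formulas for it. It shows that the monodromy is indecomposable by locating the stratum $B_2$ in a versal deformation. It then follows the connected Dynkin diagram from $\Pi$ to a Leray tube.

We replace all of this by one observation. Move the pole of the integrand in \eqref{vol} from $t=0$ to $t=\tau$. The integral becomes a Cauchy integral in $\tau$, and it branches at the value of $t$ where $U$ comes closest to $S$. Returning $\tau$ to zero carries this branching to a loop in $B\setminus\Sigma$ (Proposition~\ref{key}). The increment along the loop is an explicit derivative, and one Taylor coefficient shows that it is non-zero (Lemma~\ref{res}). Thus a) is proved without bases of cycles or intersection numbers. The same increment gives b3) and a strengthening of a), see Remark~\ref{more}.

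Several ingredients are borrowed. Slicing by the function $t$ is the method of polar curves (see~\cite{Gab79}); it is used in~\cite{Art}, Sec.~3, to construct cycles. The monodromy of Cauchy integrals at the ends of a contour is classical, see~\cite{PRY}. Logarithmic branching at a generic asymptotic hyperplane appears in~\cite{APLT}. In~\cite{Art}, the increment is computed for model germs, and an explicit obstructing loop is found when $df(0)\neq0$ and $f|_S$ has an extremum. The argument for b1) is V.~A.~Vassiliev's (\cite{V18}, Theorem~1). The use of definiteness in b2) follows~\cite{Art}, and the use of finite reflection groups in b3) follows~\cite{V15} and~\cite{Art}, Sec.~7. No statement of~\cite{Art} or~\cite{Art22} is used below.

{\em Remarks.} Signs that depend on orientations are not tracked. For $N=1$ the variables $y$ are absent, and the point $S$ counts as a Morse critical point of $f|_S$.

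\section{The linear deformation with a movable boundary}

In this section we add the position of the boundary to the parameters and list the classical facts to be used.

\subsection{The discriminant}\label{disc}

Put $S_\tau=\{t=\tau\}$ and $\eta=(\xi_1,\xi',\tau)$. The critical values of $g-\xi_1t-\xi'\cdot y$ on $D$ are called the {\em interior} critical values over $\eta$. Those of its restriction to $D\cap S_\tau$ are called the {\em boundary} critical values. Both are counted with multiplicities.

Choose in turn the radius $\varepsilon$ of $D$, the radius $\delta$ of $B$, a number $\rho$, and the perturbation $g-f$, each much smaller than the preceding one. The zero sets of $f$ and $f|_S$ are transversal to all small spheres~\cite{Mil}. Hence, by continuity, the following conditions hold.
\begin{enumerate}
\item[(i)] For all $(\xi,\tau)$ in $\Theta=B\times\{|\tau|<\delta\}$, the sets $\partial D$, $F_\xi$, $S_\tau$ are smooth and in general position along $\partial D$.
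\item[(ii)] If the coordinates of $\eta$ are less than $\rho$ in modulus, then there are exactly $\mu=\mu(f)+\mu(f|_S)$ critical values $v_j(\eta)$, and $|v_j(\eta)|<\delta/2$.
\item[(iii)] For $\xi$ near $0$, the fiber $F_\xi$ is transversal to the spheres of all radii from $\rho$ to $\varepsilon$.
\end{enumerate}

Let $\widehat\Sigma\subset\Theta$ be the set where $\xi_0$ is a critical value over $\eta$. Its section $\tau=0$ is $\Sigma$. A point $\eta$ as in (ii) is called {\em regular} if the $\mu$ numbers $v_j(\eta)$ are distinct; all critical points are then Morse. The polynomial $\prod_j(\xi_0-v_j(\eta))$ has holomorphic coefficients, so the non-regular points form an analytic set.

\begin{lemm}\label{gen}
The point $(\xi_1,\xi',0)$ is regular for a dense set of small real $(\xi_1,\xi')$.
\end{lemm}

\textbf{Proof.} By analyticity, one regular complex point with $\tau=0$ suffices. By Sard's lemma, all critical points are Morse for almost all $(\xi_1,\xi')$. They are also distinct for almost all $(\xi_1,\xi')$, because the boundary ones do not depend on $\xi_1$, while the interior ones satisfy $\partial_tg=\xi_1$. The gradient of $v_j$ with respect to $(\xi_1,\xi')$ is minus the corresponding critical point. Hence no two of the $v_j$ coincide identically. $\Box$

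A small real shift of the base point changes neither $\Pi$ nor the number of branches of $V$. We therefore take a real base point $\tilde\xi$, very close to $0$, with $(\tilde\xi_1,\tilde\xi',0)$ regular, and write $U$, $F$ for $U_{\tilde\xi}$, $F_{\tilde\xi}$. Let $L\subset B$ be the disc $|\xi_0|<\delta/2$ in the line through $\tilde\xi$ parallel to the $\xi_0$-axis. A {\em simple loop} runs from the base point along a path (its {\em tail}) almost to a critical value, circles this value once, and returns along the tail.

\subsection{Analytic continuation and vanishing cycles}\label{class}

We extend the volume function by the formula
\begin{equation}\label{ext}
V(\xi,\tau)=-\int_{U_\xi}g_\xi\,\frac{dt\wedge dy}{(t-\tau)^{N+2}} .
\end{equation}
By (i) and the isotopy lemma, the triples $(D,F_\xi,S_\tau)$ form a locally trivial bundle over $\Theta\setminus\widehat\Sigma$. Near $\partial D$ it is trivial over the whole of $\Theta$. Transporting the chain $U$ continues $V$ analytically along every path in $\Theta\setminus\widehat\Sigma$ (see~\cite{Pham}, \cite{APLT}). Here the part of $\partial U$ lying on the sphere is moved inside the complex quadric $t^2+\sum y_j^2=\varepsilon^2$, which keeps the integral holomorphic. This motion is defined over all of $\Theta$ and contributes nothing to the monodromy. We write $\gamma V$ for the continuation of $V$ along a loop $\gamma$.

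Part a) needs only this continuation. The rest of this subsection serves part b), where $N\geqslant2$.

For a loop $\gamma$ in $B\setminus\Sigma$, the transported chain differs from $U$ by a chain $C\subset D\setminus S$. Its boundary represents the variation $\Var_\gamma\Pi\in H_{N-1}(F\setminus S)$, and
\begin{equation}\label{var}
\gamma V-V=-\int_Cg_\xi\,\frac{dt\wedge dy}{t^{N+2}} .
\end{equation}
The integrand is closed and vanishes on $F_\xi$, and $H_N(D\setminus S)=0$. So the right-hand side depends only on the class of $\partial C$ in $H_{N-1}(F\setminus S;\mathbb Q)$, and does so linearly.

We use the following facts about a morsified isolated singularity of $n\geqslant2$ variables (see~\cite{AGV}, \S\S1--3).
\begin{enumerate}
\item[(M1)] The Milnor fiber is homotopy equivalent to a bouquet of $(n-1)$-spheres. Its $(n-1)$-dimensional homology is generated by the vanishing cycles.
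\item[(M2)] A simple loop with vanishing cycle $\Delta$ adds $\pm\langle\alpha,\Delta\rangle\Delta$ to any absolute or relative cycle $\alpha$. For even $n$ we have $\langle\Delta,\Delta\rangle=0$. For odd $n$ we have $\langle\Delta,\Delta\rangle=\pm2$, and the loop acts as the reflection in $\Delta$.
\item[(M3)] Up to sign, the vanishing cycles form one orbit of the monodromy group (see also~\cite{Gab74}).
\item[(M4)] For odd $n$, the intersection form of a simple singularity is definite (see also~\cite{Arn72}).
\end{enumerate}

\subsection{Stable germs}\label{stab}

If $df(0)=0$, the germ $f$ is called {\em stable} when its linear deformation $f_\xi$ is versal for contact equivalence preserving $S$. That is, every deformation of $f$ with a parameter $s$ can be written as $u_s\cdot(f_{\xi(s)}\circ G_s)$, where the functions $u_s$ do not vanish and the local diffeomorphisms $G_s$ preserve $S$, with $G_0=\mathrm{id}$. If $df(0)\neq0$, the definition in~\cite{Art} requires in addition that $\det\Hess f\not\equiv0$ on $S$.

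The latter property also holds for a stable germ with $df(0)=0$. Indeed, for small $s\neq0$ the function $f+s(t^2+\sum y_j^2)$ has a Morse critical point at $0$ with value zero. Hence $f_{\xi(s)}$ has a Morse critical point at $G_s(0)\in S$, and $\Hess f_{\xi(s)}=\Hess f$. The property is inherited by every $g$ close to $f$, so stability implies the hypothesis of a).

\section{Integrals over vanishing contours}

Let $\varphi$ be a holomorphic function of $n\geqslant0$ variables depending holomorphically on parameters. Suppose that it has a Morse critical point with a small critical value $-R$. In Morse coordinates, $\varphi=\sum z_j^2-R$. The {\em thimble} is the ball $\{z=\sqrt R\,w:\ w\in\mathbb R^n,\ |w|\leqslant1\}$. Its class modulo $\{\varphi=0\}$ is defined up to sign, and its boundary is the vanishing cycle.

\begin{lemm}\label{cap}
Let $\alpha$ be a holomorphic $n$-form that does not vanish at the critical point. The integral of $-\varphi\alpha$ over the thimble equals $R^{n/2+1}u$, where $u$ is holomorphic in the parameters and non-zero at $R=0$.
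\end{lemm}

\textbf{Proof.} If $\alpha=J(z)\,dz$, the integral is $R^{n/2+1}\int_{|w|\leqslant1}(1-|w|^2)J(\sqrt R\,w)\,dw$. The odd terms of $J$ integrate to zero, and $J(0)\neq0$. $\Box$

Now take a Morse critical point of $g_\xi|_{S_\tau}$. Denote by $h(\xi,\tau)$ the integral of $-g_\xi\,dy$ over its thimble in $S_\tau$, and put $m=(N+1)/2$. The restriction $g_\xi|_{S_\tau}$ involves $\xi_0$ and $\xi_1$ only through $\xi_0+\xi_1\tau$. By Lemma~\ref{cap},
\begin{equation}\label{H}
h(\xi,\tau)=H(\xi_0+\xi_1\tau,\tau),\qquad H(s,\tau)=(s-\phi(\tau))^m\,u(s,\tau).
\end{equation}
Here $\phi(\tau)$ is the critical value of $y\mapsto g(\tau,y)-\xi'\cdot y$, the factor $u$ is holomorphic and non-zero, and the dependence on $\xi'$ is suppressed. For a critical point on $S$ we set
\begin{equation}\label{W}
W(\xi)=\partial_\tau^{N+1}h(\xi,0)=(\xi_1\partial_s+\partial_\tau)^{N+1}H(\xi_0,0).
\end{equation}
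This is a polynomial in $\xi_1$. Its leading coefficient gives
\begin{equation}\label{lead}
\partial_{\xi_1}^{N+1}W=(N+1)!\;\partial_{\xi_0}^{N+1}h(\xi,0).
\end{equation}

\begin{lemm}\label{res}
Let $N$ be odd. Then $W$ is holomorphic at the critical value $\xi_0=\phi(0)$. If $\det\Hess g\not\equiv0$ on $S$, then $W\not\equiv0$.
\end{lemm}

\textbf{Proof.} The first claim holds because $m$ is an integer. As $\xi'$ varies, the Morse point $a$ sweeps out an open subset of $S$. So we may assume that $\det\Hess g(a)\neq0$. Differentiating along the curve of critical points gives
$$
\phi''(0)=g_{tt}-g_{ty}\,g_{yy}^{-1}g_{yt}=\frac{\det\Hess g(a)}{\det g_{yy}(a)}\neq0 .
$$
If $W\equiv0$, the polynomial \eqref{W} vanishes for all $\xi_1\in\mathbb C$, small or not. Substitute $\xi_0=\phi(0)$ and $\xi_1=\phi'(0)$. Then
$$
H(\xi_0+\xi_1\tau,\tau)=\bigl(-\phi''(0)/2\bigr)^m\,u(\phi(0),0)\,\tau^{2m}+O(\tau^{2m+1}).
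$$
Since $2m=N+1$, the derivative of order $N+1$ at $\tau=0$ is non-zero, a contradiction. $\Box$

\section{Tangency of the domain with the shifted boundary}

This section contains the main step, which is the same for both parities of $N$. Changing the signs of $t$ and $g$ if necessary, we assume that $t>0$ and $g_{\tilde\xi}<0$ on $U$. Let $t_0>0$ be the minimum of $t$ on $\overline U$.

\begin{lemm}\label{near}
We have $t_0<\rho$. After an arbitrarily small real change of $\tilde\xi_0$, the point $(\tilde\xi_1,\tilde\xi',t_0)$ is regular and the minimum is attained at a single point $a$. This point is a non-degenerate local minimum of $g_{\tilde\xi}$ on the real part of $S_{t_0}$, with value zero, and $\partial_tg_{\tilde\xi}(a)<0$.
\end{lemm}

\textbf{Proof.} From a point of $\overline U\setminus F$ one can move slightly towards the origin inside $U$. This decreases both $t$ and the distance to the origin, so both attain their minima on $F$. At a point of $\overline U$ nearest to the origin, $F$ is tangent to a sphere. By (iii), the radius of this sphere is less than $\rho$. Hence $t_0<\rho$.

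Let $a$ be any point of $\overline U\cap S_{t_0}$. If $a\in\partial D$, the general position (i) allows us to decrease $t$ within $\overline U$. The same is possible at an interior point where $F$ is transversal to $S_{t_0}$. So $a$ lies inside $D$ and is a critical point of $g_{\tilde\xi}|_{S_{t_0}}$ with value zero.

When $\tilde\xi_0$ increases, $U$ grows and absorbs $a$. Thus $t_0$ is a strictly decreasing function of $\tilde\xi_0$. The point $(\tilde\xi_1,\tilde\xi',\tau)$ is regular for $\tau=0$, hence for all $|\tau|<\rho$ outside a discrete set. We choose $\tilde\xi_0$ so that $t_0$ avoids this set. Then $a$ is unique and Morse.

Since $F$ is smooth, $\partial_tg_{\tilde\xi}(a)\neq0$, and near $a$ the domain $U$ coincides with $\{g_{\tilde\xi}<0\}$. This set lies in $t>t_0$, which gives the remaining claims. $\Box$

\begin{prop}\label{key}
There is a simple loop $\gamma$ in $L$ around a boundary critical value such that
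$$
\gamma V-V=\pm\frac{2\pi i}{(N+1)!}\,W,
$$
where $W$ is the function \eqref{W} of the corresponding critical point, continued along the tail of $\gamma$.
\end{prop}

\textbf{Proof.} 1) {\em The jump.} Fix $t_1$ slightly greater than $t_0$. By Lemma~\ref{near}, for $t_0<t\leqslant t_1$ the slice $\overline U\cap S_t$ is the real thimble of the critical point near $a$. The same holds for all real $\xi$ near $\tilde\xi$, with $t_0=t_0(\xi)$. By Fubini's theorem,
$$
V(\xi,\tau)=\int_{t_0}^{t_1}\frac{h(\xi,t)\,dt}{(t-\tau)^{N+2}}+V_1(\xi,\tau),
$$
where $V_1$ is the integral over $U_\xi\cap\{t>t_1\}$. For fixed $\xi$, the function $V$ is holomorphic in $\tau$ off the ray $[t_0,\infty)$, and $V_1$ is holomorphic off $[t_1,\infty)$.

Let $\tau$ start at a point $\tau_1$ slightly less than $t_0$ and make one turn around $t_0$. It crosses the interval $(t_0,t_1)$ once, and the first integral gains $\pm2\pi i$ times the residue at $t=\tau$. So this loop $\gamma_1$ satisfies
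\begin{equation}\label{jump}
\gamma_1V-V=\pm\frac{2\pi i}{(N+1)!}\,\partial_\tau^{N+1}h .
\end{equation}
This holds for all real $\xi$ near $\tilde\xi$. It is therefore an identity of germs in $(\xi,\tau)$ at $(\tilde\xi,\tau_1)$.

2) {\em Turning the loop.} Near $(\tilde\xi,t_0)$, the set $\widehat\Sigma$ is a single smooth graph $\xi_0=v(\eta)$, with $\partial_\tau v=\partial_tg_{\tilde\xi}(a)\neq0$. It is transversal to both the $\tau$-direction and the $\xi_0$-direction. Hence $\gamma_1$ is homotopic to a small simple loop around $v$ in the disc $L\times\{\tau_1\}$.

3) {\em Returning the boundary.} Join $\tau_1$ to $0$ by a path in $\{|\tau|<\rho\}\setminus[t_0,\infty)$ along which the $\mu$ critical values and the point $\tilde\xi_0$ remain pairwise distinct. This is possible because they collide only for a discrete set of $\tau$, which contains neither $0$ nor $\tau_1$. The motion of these $\mu+1$ points extends to an isotopy of the disc $L$. The isotopy carries our loop through simple loops in the discs $L\times\{\tau\}$, each going around a boundary critical value. It ends at a simple loop $\gamma$ in $L$.

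Both sides of \eqref{jump} are continued analytically during this deformation, so the identity persists. Since the path avoids the ray $[t_0,\infty)$, the germ $V$ arrives at the original germ \eqref{ext}. The function $h$ remains the integral over the thimble of the encircled critical point, continued along the tail. Setting $\tau=0$ completes the proof. $\Box$

\section{The main theorem}\label{main}

\textbf{Proof of a).} Take $\gamma$ from Proposition~\ref{key}. By Lemma~\ref{res}, $\gamma W=W$ and $W\not\equiv0$. Hence the germs
$$
\gamma^kV=V\pm k\,\frac{2\pi i}{(N+1)!}\,W,\qquad k\in\mathbb Z,
$$
are all distinct. $\Box$

\medskip
From now on, until Remark~\ref{more}, $N$ is even.

\medskip
\textbf{Proof of b1).} By (M1) and Poincar\'e duality, $r=\langle\Pi,\Delta\rangle\neq0$ for some cycle $\Delta$ vanishing at an interior critical point. Let $\gamma$ be its simple loop in $L$, with the tail avoiding the boundary critical values. The critical point lies off $S$ by regularity. The Picard--Lefschetz formula (M2) is local at this point, so it holds in $H_{N-1}(F\setminus S)$. Since $\langle\Delta,\Delta\rangle=0$, it gives $\Var_{\gamma^k}\Pi=\pm kr\Delta$. By \eqref{var}, the difference $\gamma^kV-V$ is $\pm kr$ times the integral over the thimble of $\Delta$. This integral is non-zero by Lemma~\ref{cap}. $\Box$

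\medskip
\textbf{Proof of b2).} We use rational coefficients and put $F'=F\cap S$. The Leray sequence~\cite{Ler}
$$
H_{N-2}(F',\partial F')\xrightarrow{\ T\ }H_{N-1}(F\setminus S,\partial F\setminus S)\longrightarrow H_{N-1}(F,\partial F),
$$
where $T$ is the tube operator, is exact. Thus $\Pi$ lies in the image of $T$.

The intersection form on $H_{N-2}(F')$ is definite. This is (M4) for $N\geqslant4$, and for $N=2$ it is clear, since $F'$ is a finite set. Consequently, the map $H_{N-2}(F')\to H_{N-2}(F',\partial F')$ is an isomorphism, and the monodromy acts on $H_{N-2}(F')$ through a finite group, since it preserves a definite lattice.

So $\Pi$ is the image of an absolute class $T\sigma$ with $\sigma\in H_{N-2}(F')$. For every loop $\gamma$ in $B\setminus\Sigma$ we obtain $\Var_\gamma\Pi=T(\gamma\sigma-\sigma)$. There are finitely many such classes. By \eqref{var}, $V$ has finitely many branches. $\Box$

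\medskip
\textbf{Proof of b3).} Here $N\geqslant4$. For $\alpha\in\Lambda=H_{N-2}(F\cap S;\mathbb R)$, let $h_\alpha(\xi)$ be the integral of $-g_\xi\,dy$ over a chain in $D\cap S$ bounded by $\alpha$. The linear map $\alpha\mapsto\partial_{\xi_0}^{N+1}h_\alpha$ commutes with the monodromy, so its kernel $K$ is invariant. By \eqref{H}, $K$ contains no vanishing cycle, because $m$ is not an integer. If $\alpha\in K$, then (M2) gives $\langle\alpha,\Delta\rangle\Delta\in K$, whence $\langle\alpha,\Delta\rangle=0$ for every vanishing cycle $\Delta$. Thus the intersection form descends to $\Lambda/K$.

Suppose that $V$ is finitely ramified. Then so is $W$, by Proposition~\ref{key}. By \eqref{lead}, the corresponding vanishing cycle has a finite orbit in $\Lambda/K$. By (M1) and (M3), this orbit spans $\Lambda/K$. The monodromy therefore acts on $\Lambda/K$ through a finite group and preserves a Euclidean product $(\cdot,\cdot)$. The reflection in a vanishing cycle $\Delta$ is orthogonal for both forms, so
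$$
\frac{\langle\alpha,\Delta\rangle}{\langle\Delta,\Delta\rangle}=\frac{(\alpha,\Delta)}{(\Delta,\Delta)}\qquad\text{for all }\alpha\in\Lambda/K .
$$
By (M3), the denominators do not depend on $\Delta$. Hence the two forms are proportional, and the intersection form is semi-definite. This contradicts the assumption. The last claim of b3) is shown by the following example. $\Box$

\begin{example}
Let $N=4$, $f=t+y_1^4+y_2^4+y_3^4$, and $g=f+\kappa$ with a small $\kappa>0$. The domain $U=\{g<0\}$ lies in $t<-\kappa$. Since $df(0)\neq0$, the fiber $F$ is contractible, and $\Pi=0\in H_3(F,\partial F)$. The inertia indices of $y_1^4+y_2^4+y_3^4$ are $2$ and $19$ (see~\cite{St}). Hence $V$ is infinitely ramified, and the converse of b1) fails.
\end{example}

\begin{remark}\label{more}
If $N$ is odd and $f|_S$ is not Morse, then a) holds with no condition on the Hessian. It is enough to check that $W\not\equiv0$. Otherwise, by \eqref{lead}, the function $h_\Delta$ of the corresponding vanishing cycle is a polynomial on $L$, and so is single-valued. Since $\mu(f|_S)>1$, it follows from (M1)--(M3) that $\langle\Delta,\Delta'\rangle\neq0$ for some vanishing cycle $\Delta'$. Then (M2) gives $h_{\Delta'}=0$ on $L$, contrary to Lemma~\ref{cap}.
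\end{remark}

\end{document}
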